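# The exact remainder in the normal approximation of depth weighted scatter estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zuo and Cui (2005) proved that depth weighted scatter estimators with smooth weights are asymptotically linear, with remainder $o_p(n^{-1/2})$. We determine this remainder. In every dimension $d\ge2$ it equals $n^{-2/3}B+o_p(n^{-2/3})$, where $B$ is an explicit nonrandom matrix. The error of the normal approximation over convex sets is $n^{-1/6}$ times an explicit constant, up to $o(n^{-1/6})$. The results cover the Stahel–Donoho and halfspace depth estimators, with weights of bounded variation and hard trimming included. They require a smooth density, but no symmetry, moments, uniqueness of optimal directions or smoothness of the depth contours. At the normal model $B\neq0$ for standard weights, so both rates are exact. A split-sample correction removes the $n^{-2/3}$ term without changing the asymptotic covariance.

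## 1. Introduction

The Stahel–Donoho estimator downweights an observation according to its most outlying projection. Maronna and Yohai (1995) proved that it is $\sqrt n$-consistent. Zuo, Cui and He (2004) found the limit law of its location part. Zuo and Cui (2005) treated the scatter part, as a special case of a general depth weighted scatter estimator $S(F_n)$. Their Theorems 2.2 and 3.2 represent $S(F_n)-S(F)$ as an average of independent terms plus a remainder. They assume continuously differentiable weights and, for projection depth, an almost surely unique optimal direction. The remainder is printed as $o_p(1/n)$, presumably a misprint for the $o_p(n^{-1/2})$ that their proof gives.

First-order theory for related location estimators is due to Dümbgen (1992) and Massé (2004) for smooth weights, and to Zuo (2006) and Massé (2009) for trimming. More recently, Ilienko, Molchanov and Turin (2023) proved strong limit theorems for halfspace depth regions, and Cholaquidis, Fraiman, Moreno and Perera (2025) obtained limit laws for trimmed means based on a smoothed empirical depth. To our knowledge, neither the order of the remainder nor the rate of convergence to normality has been determined for any of these estimators.

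This paper has two goals. The first is to identify the remainder, for weights that may have kinks and jumps. It is of order $n^{-2/3}$, larger than both the $n^{-1}$ of smooth functionals and the $n^{-3/4}$ of sample quantiles. The second is to find the exact rate in the central limit theorem, which is $n^{-1/6}$ rather than $n^{-1/2}$.

The local analysis uses the cube root asymptotics of Kim and Pollard (1990). The closest univariate analogue is the $n^{-2/3}$ distance between a cumulative estimator and its concave majorant [Durot and Tocquet (2003), Kulikov and Lopuhaä (2008)]. Depth regions are treated as intersections of halfspaces, as in Dyckerhoff (2004). Our expansion of their mass is a quantitative form of Aleksandrov's variational lemma [Schneider (2014), Section 7.5], and the rolling ball lemma of Schütt and Werner (1990) replaces curvature assumptions.

Section 2 states the general results. Section 3 specializes them to projection depth and evaluates $B$ at elliptical models. Section 4 contains concluding remarks. Proofs are in the Appendix.

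## 2. General depth weighted scatter estimators

Let $X_1,\dots,X_n$ be a sample from $F$ on $\mathbb R^d$, with $d\ge2$ fixed and empirical distribution $F_n$. Write $Gg=\int g\,dG$. Let $\mathbb S$ be the unit sphere and $\mathcal H$ the $(d-1)$-dimensional Hausdorff measure. Constants implied by $\lesssim$ do not depend on $n$, the level $t$, the point $x$ or the direction $u$.

For a depth $D$ and weight functions $w_1,w_2$, put $w_{i,G}=w_i(D(\cdot,G))$ and

$$L_i(G)=\frac{G(x\,w_{i,G})}{Gw_{i,G}},\qquad S(G)=\frac{G\{(x-L_1(G))(x-L_1(G))'w_{2,G}\}}{Gw_{2,G}}.$$

We index depth regions by an outlyingness $O(x,G)$, a decreasing function of the depth, and set $D_t(G)=\{x:O(x,G)\le t\}$ and $D_t=D_t(F)$. For $b:\mathbb S\to\mathbb R$ let

$$[b]=\{x:u'x\le b(u)\text{ for all }u\in\mathbb S\}.$$

Let $J$ be $[0,T]$ or $[0,\infty)$, and write $\bar t=1+t$. We use the following conditions.

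**(F)** $F$ has a $C^1$ density $f$ with $f(y)+(1+\|y\|)\|\nabla f(y)\|\lesssim(1+\|y\|)^{-d-\eta}$ for some $\eta\in(0,1)$.

**(W)** For $i=1,2$, $w_{i,G}(x)=\int I\{x\in D_t(G)\}\,\nu_i(dt)$, where $\nu_i$ is a finite signed measure on $(-\infty,0)\cup J$ with $|\nu_i|([t,\infty))\lesssim\bar t^{-i}$ for $t\ge0$. Also $Fw_{i,F}>0$.

**(D1)** For $t\in J$, $D_t=[b_t]$ and, almost surely for large $n$, $D_t(F_n)=[b_{n,t}]$. Here $\|b_t\|_{C^2(\mathbb S)}\lesssim\bar t$, the function $b_0$ is odd, and $c_*(t-s)\le b_t-b_s\lesssim t-s$ for $s<t$ and some $c_*>0$.

**(D2)** There are functions

$$\ell_{t,u}(y)=\sum_{k=1}^{k_0}a_{t,k}(u)\,I\{u'y>q_{t,k}(u)\}$$

such that, with probability $1-O(1/n)$, for all $t\in J$ and $u\in\mathbb S$,

$$|b_{n,t}(u)-b_t(u)-(F_n-F)\ell_{t,u}|\lesssim\bar t\,n^{-3/4}\log n.$$

The $a_{t,k}$ and $q_{t,k}$ are continuous in $(t,u)$, with $q_{t,1}<\dots<q_{t,k_0}$, $\|a_{t,k}\|_{C^1}\lesssim\bar t$ and $\|q_{t,k}\|_{C^1}\lesssim1$.

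Condition (F) holds for normal mixtures and all multivariate $t$ laws, including the Cauchy law. Conditions (D1) and (D2) are verified below for halfspace and projection depth.

*The two terms of the expansion.* Let $t_0$ be the least $t\in J$ with $D_t\ne\emptyset$. For $t>t_0$ the sets $D_t$ are convex bodies with disjoint boundaries, so a boundary point $x$ determines its level $t$. At $\mathcal H$-almost every $x\in\partial D_t$ there is a unique outer normal $N=N(x)$. The function

$$\Delta_x(u)=b_t(u)-u'x$$

is nonnegative and vanishes at $N$. For $v\perp N$ put $u_v=(N+v)/\|N+v\|$, and let $Q_x$ be the Hessian of $v\mapsto\Delta_x(u_v)$ at $0$.

Let $\mathbb G_x$ be the continuous centered Gaussian field on $N^\perp$ with $\mathbb G_x(0)=0$ and

$$E(\mathbb G_x(v)-\mathbb G_x(\tilde v))^2=\sum_k a_{t,k}(N)^2\int_{N'y=q_{t,k}(N)}|(v-\tilde v)'(y-\nabla q_{t,k}(N))|\,f(y)\,\mathcal H(dy),\tag{1}$$

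where $\nabla q$ is the gradient on the sphere. Define

$$m(x)=E\sup_{v\perp N}\{\mathbb G_x(v)-\tfrac12v'Q_xv\}.$$

With $L=L_1(F)$ and $e=L_2(F)-L$, put

$$g_1(x)=-\frac{(x-L)e'+e(x-L)'}{Fw_{1,F}},\qquad g_2(x)=\frac{(x-L)(x-L)'-S(F)}{Fw_{2,F}}.$$

Define a matrix-valued measure $\Lambda$ by

$$\int\psi\,d\Lambda=\sum_{i=1}^2\int_{t>t_0}\int_{\partial D_t}\psi\,g_i\,f\,d\mathcal H\;\nu_i(dt).$$

Finally, let

$$K(y)=\sum_{i=1}^2g_i(y)w_{i,F}(y)+\int\ell_{t,N(x)}(y)\,\Lambda(dx),\qquad B=-\int m\,d\Lambda.$$

**Theorem 2.1.** *Under* (F), (W), (D1) *and* (D2), *$K$ is bounded and $B$ is finite. There are random matrices $B_n$ with $E\|B_n-B\|^2\to0$ such that, with probability $1-O(1/n)$,*

$$S(F_n)-S(F)=(F_n-F)K+n^{-2/3}B_n+O\big(n^{-3/4}(\log n)^{3/2}\big).\tag{2}$$

*In particular, $\sqrt n(S(F_n)-S(F))$ is asymptotically normal with the covariance of $K(X_1)$, and*

$$n^{2/3}\{S(F_n)-S(F)-(F_n-F)K\}\to B\quad\text{in probability}.$$

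By the central limit theorem, the summand in an asymptotically linear representation is unique up to a constant. So $K-FK$ agrees with the centered kernel of Zuo and Cui (2005) whenever both results apply.

The idea of the proof is as follows. At $x\in\partial D_t$ the empirical boundary is displaced by about $\inf_u\{\Delta_x(u)+(F_n-F)\ell_{t,u}\}$. First-order theory evaluates this expression at $u=N$. Turning $u$ through an angle $\rho$ costs about $\rho^2$ and can gain about $(\rho/n)^{1/2}$. The best choice is $\rho\approx n^{-1/3}$, which moves the boundary inward by order $n^{-2/3}$. These gains have a fixed sign, so integration over the boundary removes their randomness but keeps their mean.

*Rate of convergence to normality.* Let $\Pi$ be a linear map from symmetric matrices to $\mathbb R^l$ with $\operatorname{Cov}(\Pi K(X_1))=I_l$. Put $T_n=\sqrt n\,\Pi(S(F_n)-S(F))$, and let $Z$ be standard normal in $\mathbb R^l$.

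**Theorem 2.2.** *Under the same conditions,*

$$\sup_{A\text{ convex}}|P(T_n\in A)-P(Z+n^{-1/6}\Pi B\in A)|=o(n^{-1/6}).$$

*Consequently,*

$$n^{1/6}\sup_{A\text{ convex}}|P(T_n\in A)-P(Z\in A)|\to\frac{\|\Pi B\|}{\sqrt{2\pi}}.$$

The term $B$ can be removed without estimating it, by the generalized jackknife device of Schucany, Gray and Owen (1971). For even $n$, let $S^{(a)}$ and $S^{(b)}$ be the estimators computed from the two halves of the sample.

**Corollary 2.1.** *Theorems 2.1 and 2.2 hold, with the same $K$ and with $B=0$, for*

$$\widetilde S_n=\frac{2^{2/3}S(F_n)-\frac12(S^{(a)}+S^{(b)})}{2^{2/3}-1}.$$

*Halfspace depth.* Take $O=\frac12-HD$, and let $p_u$ denote the density of $u'X_1$.

**Proposition 2.1.** *Assume* (F). *Let $0<T<\frac12$, and let $b_t(u)$ be a quantile of order $\frac12+t$ of $u'X_1$. If $p_u(b_t(u))>0$ for all $u$ and all $t\in J=[0,T]$, then* (D1) *and* (D2) *hold with $\ell_{t,u}(y)=I\{u'y>b_t(u)\}/p_u(b_t(u))$.*

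Here (W) allows all right-continuous weights of bounded variation that vanish at depths below $\frac12-T$ and satisfy $Fw_{i,F}>0$.

## 3. Projection depth weighted and Stahel–Donoho scatter estimators

### 3.1. General distributions

Let $\mu(u)$ and $\sigma(u)$ be a location and a scale of $u'X_1$. Then

$$O(x,F)=\sup_{u\in\mathbb S}\frac{u'x-\mu(u)}{\sigma(u)},\qquad PD=\frac1{1+O}.$$

Condition (W) now says that $w_i$ is right continuous and of bounded variation on $[0,1]$, that $w_i(0)=0$, that its variation on $[0,r]$ is $O(r^i)$, and that $Fw_{i,F}>0$. This contains the smooth weights in condition (A2) of Zuo and Cui (2005). It also contains two standard weights that (A2) excludes: the Huber-type weight $\min\{1,(c/O)^2\}$ and hard trimming $I\{O\le c\}$.

**Theorem 3.1.** *Let $(\mu,\sigma)=(\mathrm{Med},\mathrm{MAD})$, and put $p_0=p_u(\mu(u))$ and $p_\pm=p_u(\mu(u)\pm\sigma(u))$. Assume* (F), (W), *and that $p_0>0$ and $p_++p_->0$ for every $u$. Then Theorems 2.1 and 2.2 and Corollary 2.1 hold with $J=[0,\infty)$, $b_t=\mu+t\sigma$ and*

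$$\ell_{t,u}=\frac{I_0}{p_0}+\frac{t}{p_++p_-}\Big\{I_+-I_--\frac{p_+-p_-}{p_0}I_0\Big\},\tag{3}$$

*where $I_0(y)=I\{u'y>\mu(u)\}$ and $I_\pm(y)=I\{u'y>\mu(u)\pm\sigma(u)\}$.*

No uniqueness of the optimal direction is assumed. In fact this part of condition (C1) of Zuo and Cui (2005) is redundant for every $F$ with a density, smooth or not, and for every $(\mu,\sigma)$.

**Proposition 3.1.** *If $\mu$ and $\sigma>0$ are continuous on $\mathbb S$, then the supremum defining $O(x,F)$ is attained at a single direction for Lebesgue-almost every $x$.*

Indeed, $O(\cdot,F)$ is finite and convex, hence differentiable almost everywhere. For any maximizer $u$ the vector $u/\sigma(u)$ is a subgradient. At a point of differentiability, therefore, $u=\nabla O/\|\nabla O\|$.

### 3.2. Elliptically symmetric distributions

Let $X_1=\theta+\Sigma^{1/2}Y$, where $Y$ is spherical with density $f_0$. Let $p$ and $m_0$ be the density and the MAD of $Y_1$, and let $p_*$ be the density of $\|Y\|$. Write $w$ for the weight $w_{2,F}(X_1)$, and put $c_0=Ew$ and $c_1=E(\|Y\|^2w)/(dc_0)$. Then $S(F)=c_1\Sigma$. Define

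$$\kappa(s)=\int_{y_1=s}|y_2|f_0\,d\mathcal H,\qquad\tau_t^2=\frac{\kappa(0)}{p(0)^2}+\frac{t^2\kappa(m_0)}{2p(m_0)^2},$$

$$\chi_k=E\sup_{v\in\mathbb R^k}\{\mathbb B(v)-\tfrac12\|v\|^2\}.$$

Here $\mathbb B$ is Lévy's Brownian motion: $\mathbb B(0)=0$ and $E(\mathbb B(v)-\mathbb B(\tilde v))^2=\|v-\tilde v\|$.

**Corollary 3.1.** *Under the conditions of Theorem 3.1, $B=-\beta\Sigma$, where*

$$\beta=\frac{\chi_{d-1}}{c_0}\int_{t>0}\Big(\frac{m_0^2t^2}{d}-c_1\Big)\frac{\tau_t^{4/3}}{(m_0t)^{1/3}}\,p_*(m_0t)\,\nu_2(dt).$$

*Suppose that $F$ is normal, and that $w_2$ is either a hard trimming weight, or is nondecreasing in the depth with $w=1$ on $\{\|Y\|\le\sqrt d\}$. Then $\beta>0$, the remainder has exact order $n^{-2/3}$, and the normal approximation of $\operatorname{trace}(\Sigma^{-1}S(F_n))$ has error of exact order $n^{-1/6}$.*

The second class contains the weights (4) of Zuo and Cui (2005) with their choice $C=1/(1+\sqrt d/m_0)$. Hence the remainder $o_p(1/n)$, read literally, is false, and so is $o_p(n^{-2/3})$.

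Since $B$ is proportional to $\Sigma$, the effect is confined to the scale. If $\Pi\Sigma=0$, the error in Theorem 2.2 is $o(n^{-1/6})$.

For a numerical illustration, take the bivariate normal law, trimmed at the contour of probability $0.9$. Then $\tau_t^2\approx2+1.255t^2$, and $\chi_1\approx0.996$ [Janson, Louchard and Martin-Löf (2010)]. This gives $c_1\approx0.744$ and $\beta\approx1.72$. At $n=100$ the term $n^{-2/3}B$ is about $-11\%$ of $S(F)$.

## 4. Concluding remarks

The optimization over directions leaves the limit law of a depth weighted scatter estimator unaffected, but it governs the accuracy of that law. The resulting term is asymptotically nonrandom and can be removed. Lemmas A.3 and A.4 apply to the weighted mean as well.

The expansion requires more smoothness of $F$ than the first-order theorem of Zuo and Cui (2005). For projection depth we have verified it only for the median and MAD. When $B=0$, we show that the remainder is $o_p(n^{-2/3})$ but do not determine its exact order.

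## Appendix: Proofs and auxiliary lemmas

The conditions are invariant under translation, so assume $0\in D_{t_0}$. The set $D_{t_0}$ has empty interior, by minimality if $t_0>0$ and by oddness of $b_0$ if $t_0=0$. Hence (W) forces $t_0<\sup J$.

Write $\delta=t-t_0$ and $\varepsilon=n^{-1/2}\log n$, and take $n$ large. Suprema are over Borel-parametrized families, so they are measurable for the completed probability. By (W),

$$\int_{t\ge0}\bar t^{\,i-a}\,|\nu_i|(dt)<\infty\quad(a>0),\qquad\int_{0\le t\le n^{1/\eta}}\bar t^{\,i}\,|\nu_i|(dt)\lesssim\log n.\tag{4}$$

We use the Vapnik–Chervonenkis inequality in the following standard form. If $\mathcal A$ is a VC class of sets with $F(A)\le p$ for all $A\in\mathcal A$, then with probability at least $1-n^{-3}$,

$$\sup_{A\in\mathcal A}|F_n(A)-F(A)|\lesssim(p\log n/n)^{1/2}+\log n/n.\tag{5}$$

The constant depends only on the VC index.

Let $R_t=\max_{x\in D_t}\|x\|$ and $A_t=\mathcal H(\partial D_t)$. For $x\in\partial D_t$, let $r(x)$ be the largest radius of a ball that is contained in $D_t$ and contains $x$.

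**Lemma A.1.** *For $t\in J$ with $t>t_0$, we have $b_t\ge c_*\delta$, $R_t\lesssim\bar t$ and*

$$\operatorname{vol}D_t\lesssim\delta^2\bar t^{\,d-2},\qquad A_t\lesssim\delta\,\bar t^{\,d-2},\qquad A_tR_t^{3/2}\lesssim\delta^2\bar t^{\,d-3/2}.\tag{6}$$

*Moreover, $r>0$ almost everywhere on $\partial D_t$, and for fixed $0<\alpha<1$,*

$$\Delta_x(u)\ge\tfrac12r(x)\|u-N\|^2,\qquad\int_{\partial D_t}r^{-\alpha}d\mathcal H\lesssim A_t\delta^{-\alpha}.\tag{7}$$

*Proof.* Since $b_{t_0}\ge0$, the first two claims follow from (D1). They give (6) for $\delta\ge1$. Let $\delta\le1$, and let $\mathcal U$ be the zero set of $b_{t_0}$.

We claim that $\mathcal U$ contains vectors $u_j$ that span at least two dimensions and satisfy $\sum\lambda_ju_j=0$ with all $\lambda_j>0$. If $t_0=0$, then $b_0$ is odd and nonnegative, so $\mathcal U=\mathbb S$ and the claim is clear.

Let $t_0>0$. If $0\notin\operatorname{conv}\mathcal U$, choose $y$ with $u'y<0$ on $\mathcal U$. For small $h>0$ we then have $b_{t_0}(u)-hu'y>0$ on all of $\mathbb S$, contradicting the minimality of $t_0$. So $0\in\operatorname{conv}\mathcal U$. Also $b_{t_0}(u)+b_{t_0}(-u)\ge2c_*t_0>0$, so $\mathcal U$ contains no antipodal pair. The claim follows.

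For $x\in D_t$ we have $u_j'x\le b_t(u_j)\lesssim\delta$ for all $j$, and hence $|u_j'x|\lesssim\delta$. Since $b_{t_0}$ is nonnegative, $C^2$ and zero at $u_1$, we also have $b_t(u)\lesssim\|u-u_1\|^2+\delta$. Take $u$ proportional to $u_1+\sqrt\delta\,v$, with $v\perp u_1$ a unit vector. This gives $v'x\lesssim\sqrt\delta$.

Thus $D_t$ lies in a box with two sides $O(\delta)$ and $d-2$ sides $O(\sqrt\delta)$. Therefore $\operatorname{vol}D_t\lesssim\delta^2$ and $A_t\lesssim\delta^{d/2}$. Moreover $R_t\lesssim\delta$ if $d=2$, and $R_t\lesssim\sqrt\delta$ in general. This proves (6).

Lemma 4 of Schütt and Werner (1990) states that, for a convex body containing the unit ball, the set $\{r\ge s\}$ carries at least a fraction $(1-s)^{d-1}$ of the surface area, for $0\le s\le1$. After scaling,

$$\mathcal H\{x\in\partial D_t:r(x)<sc_*\delta\}\le(d-1)sA_t.$$

This gives $r>0$ almost everywhere and the integral bound. Finally, the ball with center $x-rN$ and radius $r$ lies in $D_t$. Hence $b_t(u)\ge u'x+r(1-u'N)$, which is the first bound in (7). ∎

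In the next two lemmas, $i\in\{1,2\}$, $g$ is a fixed real polynomial of degree at most $i$, and $\gamma=gf$. By (F), outside $\frac12D_t$,

$$f\lesssim\bar t^{\,-d-\eta},\qquad|\gamma(y)|+\|y\|\,\|\nabla\gamma(y)\|\lesssim\bar t^{\,i-d-\eta}.\tag{8}$$

Put $\zeta=\bar t\varepsilon/(c_*\delta)$ and $\delta_n=4(1+t_0)\varepsilon/c_*$. Then $\zeta\le\frac12$ whenever $\delta\ge\delta_n$.

**Lemma A.2.** *If $\delta\ge\delta_n$ and $\sup_u|z(u)|\le\bar t\varepsilon$, then*

$$\Big|\int_{[b_t+z]}\gamma-\int_{D_t}\gamma-\int_{\partial D_t}\gamma(x)\inf_u\{\Delta_x(u)+z(u)\}\,\mathcal H(dx)\Big|\lesssim\varepsilon^{3/2}\,\bar t^{\,i-\eta}.$$

*Proof.* Since $|z|\le\zeta b_t$, we have $(1-\zeta)D_t\subset[b_t+z]\subset(1+\zeta)D_t$. For $x\in\partial D_t$, let $\theta(x)$ be the largest $\theta$ with $(1+\theta)x\in[b_t+z]$. Then $|\theta|\le\zeta$. In polar coordinates,

$$\int_{[b_t+z]}\gamma-\int_{D_t}\gamma=\int_{\partial D_t}N'x\int_1^{1+\theta(x)}\gamma(sx)s^{d-1}\,ds\;\mathcal H(dx).$$

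Recall that $\int_{\partial D_t}N'x\,d\mathcal H=d\operatorname{vol}D_t$. By (6) and (8), replacing the inner integral by $\theta(x)\gamma(x)$ causes an error

$$\lesssim\bar t^{\,i-d-\eta}\zeta^2\operatorname{vol}D_t\lesssim\varepsilon^2\bar t^{\,i-\eta}.$$

The definition of $\theta=\theta(x)$ gives $\inf_u\{\Delta_x(u)+z(u)-\theta u'x\}=0$. Equivalently,

$$\theta N'x=\inf_u\{\Delta_x(u)+z(u)-\theta(u-N)'x\}.$$

Compare this infimum with $\inf_u\{\Delta_x(u)+z(u)\}$. Both objectives equal $z(N)$ at $u=N$, and $|z|\le\zeta R_t$. So both infima may be restricted to those $u$ with $\Delta_x(u)\le4\zeta R_t$. For such $u$, (7) gives $\|u-N\|\le(8\zeta R_t/r)^{1/2}$. The two infima therefore differ by $O((\zeta R_t)^{3/2}r^{-1/2})$.

By (6)–(8), the resulting error is

$$\lesssim\bar t^{\,i-d-\eta}(\bar t\varepsilon)^{3/2}\delta^{-2}A_tR_t^{3/2}\lesssim\varepsilon^{3/2}\bar t^{\,i-\eta}.\qquad∎$$

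Let $z_t(u)=(F_n-F)\ell_{t,u}$.

**Lemma A.3.** *With probability $1-O(1/n)$,*

$$F_n(gw_{i,F_n})=F_n(gw_{i,F})+\int_{t>t_0}\int_{\partial D_t}\gamma(x)\inf_u\{\Delta_x(u)+z_t(u)\}\,\mathcal H(dx)\,\nu_i(dt)+O(\varepsilon^{3/2}),$$

*and the double integral is $O(\varepsilon)$.*

*Proof.* By (5) and (D2), there is an event $\Omega_n$ of probability $1-O(1/n)$ on which, for all $t\in J$,

$$\sup_u|z_t|\le\bar t\varepsilon/2,\qquad\sup_u|b_{n,t}-b_t-z_t|\le\bar t\varepsilon^{3/2}.$$

We work on $\Omega_n$. The infimum in the statement is at most $\bar t\varepsilon$ in absolute value. By (6) and (8), the inner integral is then $O(\varepsilon\delta\bar t^{\,i-1-\eta})$. With (4), this proves the last claim. We now treat three ranges of $t$.

*Low levels, $t<t_0+\delta_n$.* Both $D_t$ and $D_t(F_n)$ lie in the fixed set $\frac32D_{t_0+\delta_n}$. Its $F$-measure is $O(\varepsilon^2)$ by (6), and so is its $F_n$-measure, with probability $1-O(n^{-3})$, by (5). The inner integral is also $O(\varepsilon^2)$. These levels contribute $O(\varepsilon^2)$.

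*High levels, $t>n^{1/\eta}$.* Both regions lie in a centered ball of radius $O(\bar t)$. By (W), the contribution of these levels to $|gw_{i,F}|+|gw_{i,F_n}|$ at $y$ is

$$\lesssim\min\{1,(1+\|y\|)n^{-1/\eta}\}.$$

This function has $F$-mean $O(1/n)$ by (F). By Bernstein's inequality, its $F_n$-mean is $O(\log n/n)$ with probability $1-O(n^{-3})$. The contribution to the double integral is $O(\varepsilon/n)$.

*The remaining levels.* By Lemma A.2 and (4), it suffices to show that

$$e_t=F_n(gI_{D_t(F_n)})-F(gI_{[b_t+z_t]})-(F_n-F)(gI_{D_t})$$

has $|\nu_i|$-integral $O(\varepsilon^{3/2})$ in absolute value over these levels. Convex sets do not form a Donsker class in general, so we use a conditioning argument.

Fix $t$ and consider the nonrandom shell $U=(1+\zeta)D_t\setminus(1-\zeta)D_t$. By (6) and (8), $p=F(U)\lesssim\varepsilon\bar t^{-\eta}$. Let $\mathcal G$ be generated by the variables $I\{X_j\in U\}$ and $X_jI\{X_j\notin U\}$, $j\le n$. The function

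$$z^\circ(u)=(F_n-F)(\ell_{t,u}I_{U^c})$$

is $\mathcal G$-measurable. Apply (5) to the intersections of halfspaces with $U$. With probability $1-O(n^{-3})$, this gives $\sup_u|z_t-z^\circ|\le\bar t\varepsilon^{3/2}$.

Then both $D_t(F_n)$ and $[b_t+z_t]$ lie between the $\mathcal G$-measurable sets

$$D^\pm=[\,b_t+z^\circ\pm2\bar t\varepsilon^{3/2}\,],$$

and these lie between $(1-\zeta)D_t$ and $(1+\zeta)D_t$. The function defining $D^-$ is at least $c_*\delta/2$, so $D^+\subset(1+8\zeta\varepsilon^{1/2})D^-$. By (6) and (8),

$$F(D^+\setminus D^-)\lesssim\varepsilon^{3/2}\bar t^{-\eta}.$$

Let $\psi$ be any bounded $\mathcal G$-measurable function vanishing outside $U$, and let $n_U$ count the observations in $U$. If $p>0$,

$$n(F_n-F)\psi=\sum_{X_j\in U}\{\psi(X_j)-F\psi/p\}+(n_U-np)F\psi/p.$$

Given $\mathcal G$, the observations in $U$ are independent with law $F(\cdot\mid U)$. Apply Hoeffding's inequality to the sum and (5) to $n_U$. With probability $1-O(n^{-3})$,

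$$|(F_n-F)\psi|\lesssim\beta_t\sup|\psi|,\qquad\beta_t=\varepsilon^{3/2}\bar t^{-\eta/2}+\log n/n.$$

This is trivial if $p=0$. Use it for $\psi_1=g(I_{D^-}-I_{D_t})I_U$ and $\psi_2=I_{D^+\setminus D^-}I_U$. Since $|g|\lesssim\bar t^{\,i}$ on $U$, we obtain

$$|e_t|\lesssim|(F_n-F)\psi_1|+\bar t^{\,i}(F_n+F)\psi_2\lesssim\bar t^{\,i}\beta_t.$$

By (4), the right side has integral $O(\varepsilon^{3/2})$ over the present range.

For each $t$, this bound fails on a part of $\Omega_n$ of probability $O(n^{-3})$, and on $\Omega_n$ we always have $|e_t|\lesssim\bar t^{\,i}$. By Fubini's theorem and (4), the levels at which it fails contribute $O(n^{-3}\log n)$ in expectation. By Markov's inequality, they contribute more than $1/n$ with probability $O(n^{-2}\log n)$. ∎

For $x\in\partial D_t$, define

$$M_n(x)=n^{2/3}\sup_u\{-\Delta_x(u)-z_t(u)+z_t(N)\},\qquad B_n=-\int M_n\,d\Lambda.$$

Let $M_n^{(j)}$ and $B_n^{(j)}$ be obtained by deleting the $j$th centered summand from $z_t$, keeping the factor $1/n$.

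**Lemma A.4.** *$B$ is finite, $EB_n\to B$, and $nE\|B_n-B_n^{(1)}\|^2\to0$.*

*Proof.* Let $\Lambda^*$ be defined like $\Lambda$, with $\|g_i\|$ and $|\nu_i|$ in place of $g_i$ and $\nu_i$. Put $h(x)=\bar t^{\,4/3}r(x)^{-1/3}$. By (4) and (6)–(8),

$$\int h\,d\Lambda^*<\infty.\tag{9}$$

Fix $x$ with $r=r(x)>0$, and drop $t$ from subscripts. Put $\varphi_u=\ell_u-\ell_N$ and $\bar\varphi_u=\varphi_u-F\varphi_u$.

*Step 1: envelopes.* If $\|u-N\|\le\rho$, the $k$th indicators in $\ell_u$ and $\ell_N$ differ only on

$$W_k(\rho)=\{y:|N'y-q_k(N)|\le C\rho(1+\|y\|)\}.$$

Integrate first along $N$ and use (F). For small $\rho$ and all $a\ge1$, this gives

$$F(W_k(\rho))\lesssim\rho,\qquad F(W_k(\rho)\cap\{\|y\|>a\})\lesssim\rho a^{-\eta}.\tag{10}$$

Thus, for $\|u-N\|\le\rho$, both $|\varphi_u|$ and $|\bar\varphi_u|$ are bounded by

$$\Phi_\rho=C\bar t\Big\{\min(\rho,1)+\sum_kI_{W_k(\rho)}\Big\},\qquad F\Phi_\rho^2\lesssim\bar t^{\,2}\rho.$$

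The $\varphi_u$ form a VC-subgraph class with index depending only on $d$ and $k_0$. The maximal inequality for such classes [van der Vaart and Wellner (1996), Theorem 2.14.1] gives

$$\Big\|\sup_{\|u-N\|\le\rho}|F_n\bar\varphi_u|\Big\|_{L^2}\lesssim\bar t(\rho/n)^{1/2}.\tag{11}$$

*Step 2: localization.* Put $\rho_*=(\bar t/(r\sqrt n))^{2/3}$ and

$$a_*=r\rho_*^2=\bar t(\rho_*/n)^{1/2}=n^{-2/3}h(x).$$

Define

$$V=a_*^{-1}\sum_{j\ge0}2^{-2j/3}\sup_{\|u-N\|\le2^j\rho_*}|F_n\bar\varphi_u|.$$

By (11), $EV^2\lesssim1$. Let $Y_n(u)=-\Delta_x(u)-F_n\bar\varphi_u$ and $s=\|u-N\|/\rho_*$. By (7),

$$Y_n(u)\le a_*\{2V\max(1,s)^{2/3}-s^2/2\}.$$

Also $\bar t/(na_*)\lesssim1$, because $r\lesssim\bar t$. Hence, for any fixed $C$,

$$0\le M_n\lesssim h(x)(1+V^{3/2}),\qquad\sup\{\|u-N\|:Y_n(u)\ge-C\bar t/n\}\lesssim\rho_*(1+V^{3/4}).\tag{12}$$

The same bounds hold when one summand is deleted.

*Step 3: the mean.* Let $\rho=n^{-1/3}$. Uniformly for bounded $v$,

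$$n^{2/3}\Delta_x(u_{\rho v})\to\tfrac12v'Q_xv.$$

Write $y=sN+y_\perp$ with $y_\perp\perp N$. The inequality $u_{\rho v}'y>q_k(u_{\rho v})$ reads

$$s>q_k(N)+\rho\,v'(\nabla q_k(N)-y_\perp)+o(\rho).$$

Different sets $W_k(\rho)$ meet only where $\|y\|\gtrsim1/\rho$, so their overlaps have mass $o(\rho)$ by (10). The coefficients $a_k$ change by $O(\rho)$. Dominated convergence now shows that $\rho^{-1}F(\varphi_{u_{\rho v}}-\varphi_{u_{\rho\tilde v}})^2$ tends to the right side of (1). By the argument of Step 1, it is also $O(\|v-\tilde v\|)$.

On a ball of values of $v$, the functions $n^{1/6}\varphi_{u_{\rho v}}$ have means tending to zero. Their envelopes are bounded in $L^2(F)$ and are uniformly $o(\sqrt n)$. The central limit theorem for VC classes changing with $n$ [van der Vaart and Wellner (1996), Theorem 2.11.22] therefore gives

$$n^{2/3}F_n\bar\varphi_{u_{\rho v}}\Rightarrow\mathbb G_x(v),$$

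uniformly on each ball.

By the second bound in (12), restricting the supremum in $M_n$ to a sufficiently large ball changes it with arbitrarily small probability. Hence $M_n$ converges in law to $\sup_v\{\mathbb G_x(v)-\frac12v'Q_xv\}$. By the first bound, $M_n$ is bounded in $L^{4/3}$, so $EM_n(x)\to m(x)$, and $EM_n(x)\lesssim h(x)$. By (9) and dominated convergence, $B$ is finite and $EB_n\to B$.

*Step 4: deleting one observation.* Let $Y_n^{(1)}$ be $Y_n$ without its first summand. The two processes differ by at most $C\bar t/n$, and both vanish at $N$. So both suprema may be restricted to the set $\{u:Y_n^{(1)}(u)\ge-C\bar t/n\}$.

Let $\hat\rho$ be the supremum of $\|u-N\|$ over this set. It is independent of $X_1$, and

$$\xi_n(x):=\sqrt n\,|M_n(x)-M_n^{(1)}(x)|\le n^{1/6}\Phi_{\hat\rho}(X_1).$$

By (12),

$$E\xi_n(x)^2\lesssim n^{1/3}\bar t^{\,2}E\hat\rho\lesssim h(x)^2.$$

Take a second point $\tilde x$, at any level, with $r(\tilde x)>0$ and $N(\tilde x)\ne\pm N(x)$. Let $\tilde\Phi_\rho$ be its envelope. Inside a fixed ball, two transversal slabs of width $O(\rho)$ meet in volume $O(\rho^2)$. Together with (10), this shows that

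$$\omega(\rho)=F(\Phi_\rho\tilde\Phi_\rho)/\rho$$

is bounded and tends to $0$ as $\rho\to0$. Let $\bar\rho$ be the larger of the two localization radii. By (12), $n^{1/3}\bar\rho$ is bounded in $L^2$. Hence

$$E\xi_n(x)\xi_n(\tilde x)\le E\{n^{1/3}\bar\rho\,\omega(\bar\rho)\}\to0.$$

Since $\Delta_x$ is minimized at $N$, we have $x=b_t(N)N+\nabla b_t(N)$. On each boundary, therefore, the normal determines the point. As $\mathcal H$ has no atoms for $d\ge2$, the pairs with $N(\tilde x)=\pm N(x)$ form a $\Lambda^*\otimes\Lambda^*$-null set. Finally,

$$nE\|B_n-B_n^{(1)}\|^2\le\iint E\xi_n(x)\xi_n(\tilde x)\,\Lambda^*(dx)\,\Lambda^*(d\tilde x)\to0,$$

by dominated convergence with the bound $Ch(x)h(\tilde x)$. ∎

**Proof of Theorem 2.1.** By (W) and $R_t\lesssim\bar t$, the function $gw_{i,F}$ is bounded for every polynomial $g$ of degree at most $i$. By (4), (6) and (8), $\int\bar t\,d\Lambda^*<\infty$. Thus $K$ is bounded.

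By Lemma A.3 and Hoeffding's inequality, $F_n(gw_{i,F_n})-F(gw_{i,F})=O(\varepsilon)$ with probability $1-O(1/n)$. The estimator is a smooth function of finitely many such quantities, and $F(g_iw_{i,F})=0$. Taylor's formula gives

$$S(F_n)-S(F)=\sum_{i=1}^2F_n(g_iw_{i,F_n})+O(\varepsilon^2).$$

Apply Lemma A.3 to the entries of $g_1$ and $g_2$, and use

$$\inf_u\{\Delta_x(u)+z_t(u)\}=z_t(N)-n^{-2/3}M_n(x).$$

This proves (2). By the Efron–Stein inequality and Lemma A.4,

$$E\|B_n-EB_n\|^2\le nE\|B_n-B_n^{(1)}\|^2\to0,$$

where $\|\cdot\|$ is the Frobenius norm. Since $EB_n\to B$, the proof is complete. ∎

**Proof of Theorem 2.2.** We use Theorem 2.1 of Shao and Zhang (2022). Let $W=\sum_j\xi_j$ in $\mathbb R^l$, where $\xi_j$ is a centered function of $X_j$ and $\operatorname{Cov}W=I_l$. Let $R$ be a function of the sample, let $\Gamma\ge\|R\|$, and let $\Gamma^{(j)}$ be independent of $X_j$. The theorem states that

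$$\sup_{A\text{ convex}}|P(W+R\in A)-P(Z\in A)|\le259\sqrt l\sum_jE\|\xi_j\|^3+2E(\|W\|\Gamma)+2\sum_jE\big(\|\xi_j\|\,|\Gamma-\Gamma^{(j)}|\big).$$

Take

$$\xi_j=n^{-1/2}\Pi(K(X_j)-FK),\qquad R=n^{-1/6}\Pi(B_n-EB_n),$$

with $\Gamma=\|R\|$ and $\Gamma^{(j)}=n^{-1/6}\|\Pi(B_n^{(j)}-EB_n)\|$. The first term of the bound is $O(n^{-1/2})$. The other two are $o(n^{-1/6})$, by the Cauchy–Schwarz inequality, Theorem 2.1 and Lemma A.4.

By (2), with probability $1-O(1/n)$, $T_n$ differs from $W+R+n^{-1/6}\Pi B$ by at most a nonrandom quantity that is $o(n^{-1/6})$. Translates and inner and outer parallel sets of convex sets are convex. Also, the standard Gaussian measure of the $s$-neighborhood of the boundary of a convex set is $O(s)$, uniformly in the set. The first assertion follows.

For the second, the total variation distance between the laws of $Z+b$ and $Z$ is attained at a halfspace. It equals $\|b\|/\sqrt{2\pi}+o(\|b\|)$ as $b\to0$. ∎

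**Proof of Corollary 2.1.** Apply (2) to the three estimators. The linear terms combine to $(F_n-F)K$. The coefficient of $n^{-2/3}$ is

$$\frac{2^{2/3}}{2^{2/3}-1}\Big\{B_n-\tfrac12\big(B_{n/2}^{(a)}+B_{n/2}^{(b)}\big)\Big\},$$

where the superscripts refer to the two halves. Its mean tends to zero, and it inherits the deletion bound of Lemma A.4. The preceding two proofs now apply. ∎

**Proofs of Proposition 2.1 and Theorem 3.1.** For $N\in\mathbb S$ and $v\perp N$,

$$P((N+v)'X_1\le s)=\int_{N^\perp}\int_{-\infty}^{s-v'y}f(aN+y)\,da\,dy.$$

We may differentiate twice in $(v,s)$, since by (F) the resulting integrands are dominated by a multiple of $(1+\|y\|)^{1-d-\eta}$, which is integrable on $N^\perp$. Thus $P(u'X_1\le s)$ is $C^2$ on $\mathbb S\times\mathbb R$.

By the positivity assumptions and the implicit function theorem, the relevant quantiles, and $\mu$ and $\sigma$, are unique and $C^2$. The densities evaluated at these points are $C^1$.

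For halfspace depth, $HD(x,G)\ge\frac12-t$ holds exactly when, for every $u$, $u'x$ is at most the largest quantile of order $\frac12+t$ of the projection of $G$. Here $\partial_tb_t=1/p_u(b_t)$ is bounded above and away from zero. For projection depth, $O(x,F)\le t$ holds exactly when $u'x\le\mu(u)+t\sigma(u)$ for every $u$, and $\sigma$ is positive and continuous. The same holds for the sample when $n>2d$. In both cases $b_0$ is the median, which is odd. This gives (D1) and the regularity required in (D2).

It remains to prove the uniform Bahadur representation in (D2). Almost surely no hyperplane contains more than $d$ observations. So the sample quantiles, medians $\mu_n$ and MADs $\sigma_n$ solve their defining equations up to $O(1/n)$, uniformly in $u$ and in the quantile order.

Apply (5) to halfspaces. By positivity and compactness, with probability $1-O(n^{-3})$ all these estimates are within $O((\log n/n)^{1/2})$ of their targets. Next apply (5) to slabs of that width, and expand the population probabilities. Up to uniform errors $O((\log n/n)^{3/4})$, we obtain

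$$p_0(\mu_n-\mu)=(F_n-F)I_0,$$

$$(p_++p_-)(\sigma_n-\sigma)+(p_+-p_-)(\mu_n-\mu)=(F_n-F)(I_+-I_-).$$

The first relation holds in the same way for all quantiles of order in $[\frac12,\frac12+T]$, which proves Proposition 2.1. Solving both relations for $\mu_n+t\sigma_n$ gives (D2) with the function (3). ∎

**Proof of Corollary 3.1.** By affine equivariance, take $\theta=0$ and $\Sigma=I_d$. Then $D_t$ is the ball of radius $R=m_0t$, $Q_x=RI$, and the $q_{t,k}$ are constant. By (1) and (3), $\mathbb G_x$ has the law of $\tau_t\mathbb B$. The substitution $v\mapsto(\tau_t/R)^{2/3}v$ gives

$$m(x)=\chi_{d-1}\tau_t^{4/3}R^{-1/3}.$$

Here $\chi_{d-1}>0$, because the supremum is nonnegative and is positive with positive probability. Also $g_1=0$, and $g_2$ averages to $(R^2/d-c_1)I_d/c_0$ on the sphere of radius $R$. This gives the formula for $\beta$.

Now let $F$ be normal. For hard trimming at radius $R$, the measure $\nu_2$ is a point mass and $c_1<R^2/d$. In the second case, $\nu_2$ is a probability measure on $\{t:m_0^2t^2\ge d\}$. Moreover $c_1<1$, because $w$ is a nonconstant nonincreasing function of $\|Y\|$. So $\beta>0$ in both cases.

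Finally, for $0<\|y\|<m_0$, the average of $\ell_{t,u}(y)$ over $u$ does not depend on $y$. Hence $\operatorname{trace}K(y)=\|y\|^2/c_0+\text{constant}$ near the origin, and $\operatorname{trace}K(X_1)$ has positive variance. Theorem 2.2 applies to the standardized trace, with $\Pi B\ne0$. ∎

## References

Cholaquidis, A., Fraiman, R., Moreno, L. and Perera, G. (2025). Depth based trimmed means. arXiv:2505.03523.

Dümbgen, L. (1992). Limit theorems for the simplicial depth. *Statist. Probab. Lett.* **14** 119–128.

Durot, C. and Tocquet, A.-S. (2003). On the distance between the empirical process and its concave majorant in a monotone regression framework. *Ann. Inst. H. Poincaré Probab. Statist.* **39** 217–240.

Dyckerhoff, R. (2004). Data depths satisfying the projection property. *Allg. Stat. Arch.* **88** 163–190.

Ilienko, A., Molchanov, I. and Turin, R. (2023). Strong limit theorems for empirical halfspace depth trimmed regions. arXiv:2308.11393.

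Janson, S., Louchard, G. and Martin-Löf, A. (2010). The maximum of Brownian motion with parabolic drift. *Electron. J. Probab.* **15** 1893–1929.

Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* **18** 191–219.

Kulikov, V. N. and Lopuhaä, H. P. (2008). Distribution of global measures of deviation between the empirical distribution function and its concave majorant. *J. Theoret. Probab.* **21** 356–377.

Maronna, R. A. and Yohai, V. J. (1995). The behavior of the Stahel–Donoho robust multivariate estimator. *J. Amer. Statist. Assoc.* **90** 330–341.

Massé, J.-C. (2004). Asymptotics for the Tukey depth process, with an application to a multivariate trimmed mean. *Bernoulli* **10** 397–419.

Massé, J.-C. (2009). Multivariate trimmed means based on the Tukey depth. *J. Statist. Plann. Inference* **139** 366–384.

Schneider, R. (2014). *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. Cambridge Univ. Press.

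Schucany, W. R., Gray, H. L. and Owen, D. B. (1971). On bias reduction in estimation. *J. Amer. Statist. Assoc.* **66** 524–533.

Schütt, C. and Werner, E. (1990). The convex floating body. *Math. Scand.* **66** 275–290.

Shao, Q.-M. and Zhang, Z.-S. (2022). Berry–Esseen bounds for multivariate nonlinear statistics with applications to M-estimators and stochastic gradient descent algorithms. *Bernoulli* **28** 1548–1576.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

Zuo, Y. (2006). Multidimensional trimming based on projection depth. *Ann. Statist.* **34** 2211–2251.

Zuo, Y. and Cui, H. (2005). Depth weighted scatter estimators. *Ann. Statist.* **33** 381–413.

Zuo, Y., Cui, H. and He, X. (2004). On the Stahel–Donoho estimator and depth-weighted means of multivariate data. *Ann. Statist.* **32** 167–188.
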